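\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\A}{\mathbf A}
\newcommand{\am}{\mathsf a}
\newcommand{\ff}{\mathsf f}
\newcommand{\one}{\mathbf 1}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Sharp estimates for electromagnetic waves on cones]{Sharp decay and Strichartz estimates\\ for critical electromagnetic wave equations\\ on arbitrary product cones}
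\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the wave equation with large scaling-critical electromagnetic potentials on the cone of dimension $n\ge3$ over a closed manifold $Y$. Jia and Zhang proved localized decay estimates and Strichartz estimates under a non-focusing condition on $Y$. We prove the Strichartz estimates for every $Y$, including the critical Hardy case and a weak-type endpoint. When $n\le4$, or when the metric is analytic, we show that the decay estimate holds exactly when there are no conjugate pairs along geodesics of length strictly less than $\pi$. For smooth metrics and $n\ge5$ this condition is still necessary, and it is sufficient up to a loss $|t|^\epsilon$. In each such dimension, an explicit cross section of sectional curvature at most one shows that the lossless estimate can fail.
\end{abstract}

\maketitle

\begin{center}
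{\small {\bf Key Words:} Decay estimates, Strichartz estimates, electromagnetic potentials,\\ product cone, conjugate points}
\end{center}

\section{Introduction and main results}

On Euclidean space, Strichartz estimates for the wave equation follow from pointwise decay of the propagator. On a cone the two properties separate, because geodesics may refocus. This paper determines how each of them depends on the cross section, in the presence of a Coulomb-type magnetic potential and an inverse-square electric potential of arbitrary size.

\subsection{Background and motivation}
Let $(Y,h)$ be a smooth closed Riemannian manifold of dimension $n-1\ge2$, and let
\[
X=C(Y)=(0,\infty)\times Y,\qquad g=dr^2+r^2h .
\]
A complete geodesic of $X$ projects to a geodesic of $Y$ of length $\pi$, so $\pi$ is the critical length on $Y$. Jia and Zhang \cite{JZ3} introduced a non-focusing condition (NFC). It excludes conjugate pairs near the diagonal of $Y\times Y$ along geodesics of length less than $\pi+\epsilon$. Under NFC they proved localized decay estimates and global Strichartz estimates, and they expected NFC to be sharp for the former.

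Two questions remain. Do the Strichartz estimates need any condition on $Y$? What is the exact condition for decay? The difficulty in the second question lies with conjugate points at length exactly $\pi$. They occur already for $X=\R^n\setminus\{0\}$, and in general they can be arbitrarily degenerate.

\subsection{The setup}
Throughout, $m=n-2$ and $\jp t=1+|t|$. Given a smooth real one-form $\A$ and a smooth real function $a$ on $Y$, put
\[
P=(i\nabla_h+\A)^2+a+\frac{m^2}4,\qquad
\LL=-\partial_r^2-\frac{n-1}{r}\partial_r+\frac{P-m^2/4}{r^2}.
\]
We assume only that $P\ge0$, and we take the Friedrichs extension of $\LL$. Let $\nu_0^2$ be the lowest eigenvalue of $P$, with $\nu_0\ge0$, and set
\[
\alpha=\nu_0-\frac m2,\qquad
p(\alpha)=\begin{cases}\infty,&\alpha\ge0,\\ n/|\alpha|,&\alpha<0,\end{cases}
\qquad [r]=\min\{r,1\}.
\]
Fix a nonzero $\varphi\in C_c^\infty((0,\infty))$ with $\varphi\ge0$. Its sign is used only for lower bounds. Let $K(t;r_1,x,r_2,y)$, with $x,y\in Y$, be the kernel of $\varphi(\sqrt\LL)e^{-it\sqrt\LL}$. We say that $(D_\theta)$ holds on $\Omega\subset Y\times Y$ if
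\begin{equation}\tag{$D_\theta$}
|K(t;r_1,x,r_2,y)|\le C[r_1]^\alpha[r_2]^\alpha\jp t^{-\frac{n-1}2+\theta}
\end{equation}
for all $t\in\R$, $r_1,r_2>0$ and $(x,y)\in\Omega$. Scaling gives the corresponding bound at every frequency $2^k$. In this notation, \cite[Theorem 1.1]{JZ3} states that NFC and $\nu_0>0$ imply $(D_0)$ near the diagonal.

\subsection{Main results}

\begin{definition}
Let $\CC\subset Y\times Y$ be the set of pairs that are conjugate along some geodesic of length strictly less than $\pi$. A geodesic of length $\pi$ with initial data $(y,\omega_0)$ is \emph{flat} if all derivatives of positive order of the map $S_yY\ni\omega\mapsto\exp_y(\pi\omega)$ vanish at $\omega_0$.
\end{definition}

In particular, the endpoints of a flat geodesic are conjugate with the maximal multiplicity $n-2$.

\begin{theorem}[Decay estimates]\label{thm:decay}
Let $n\ge3$ and $P\ge0$.
\begin{enumerate}
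\item[(i)] If an open set $\Omega$ meets $\CC$, then $(D_\theta)$ fails on $\Omega$ for every $\theta<1/6$.
\item[(ii)] Let $\Omega$ be compact, symmetric under $(x,y)\mapsto(y,x)$, and disjoint from $\overline\CC$. Then $(D_\theta)$ holds on $\Omega$ for every $\theta>0$. Moreover, $(D_0)$ holds on $\Omega$ in each of the following cases:
\begin{enumerate}
\item[(a)] $n\le4$;
\item[(b)] $(Y,h)$ is real analytic;
\item[(c)] no pair in $\Omega$ is joined by a flat geodesic.
\end{enumerate}
\item[(iii)] For each $n\ge5$ there is a smooth metric on $Y=\Sph^{n-2}\times\Sph^1$ with sectional curvature at most $1$, hence with $\CC=\emptyset$, such that for $\A=0$ and $a=0$ the estimate $(D_0)$ fails on every neighborhood of the diagonal.
\end{enumerate}
\end{theorem}

In case (b) the potentials need not be analytic. Parts (i) and (ii) give the following criterion at once.

\begin{corollary}\label{cor}
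Suppose that $n\le4$ or that $(Y,h)$ is real analytic. Then $(D_0)$ holds near the diagonal if and only if $\overline\CC$ does not meet the diagonal. It holds on all of $Y\times Y$ if and only if the conjugate radius of $Y$ is at least $\pi$.
\end{corollary}

\begin{remark}
Under NFC, case (c) applies to a neighborhood of the diagonal, so we recover \cite[Theorem 1.1]{JZ3}. However, NFC is not necessary. The real projective space of curvature one and the sphere of radius $1/2$ both violate it, as noted in \cite{JZ3}. By Corollary~\ref{cor}, both satisfy the localized estimate for all potentials with $P\ge0$.
\end{remark}

\begin{remark}
For every $n\ge3$ and every smooth $Y$, the conjugate radius is at least $\pi$ if and only if $(D_\theta)$ holds on $Y\times Y$ for all $\theta>0$. Part (iii) shows that this equivalence is false for $\theta=0$ when $n\ge5$. We do not classify the non-analytic metrics with flat geodesics for which $(D_0)$ holds in those dimensions.
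\end{remark}

Let $\dot H^\gamma=\LL^{-\gamma/2}L^2(X)$. Let $\Lambda_\gamma$ be the set of $(q,p)\in[2,\infty]\times[2,\infty)$ such that
\[
\frac2q\le(n-1)\Big(\frac12-\frac1p\Big),\qquad \gamma=n\Big(\frac12-\frac1p\Big)-\frac1q .
\]

\begin{theorem}[Strichartz estimates]\label{thm:stri}
Let $Y$ be any closed manifold, $n\ge3$, $P\ge0$ and $(q,p)\in\Lambda_\gamma$. Consider solutions of $\partial_t^2u+\LL u=0$ with data $(u_0,u_1)$.
\begin{enumerate}
\item[(i)] The estimate
\begin{equation}\label{stri}
\|u\|_{L^q(\R;L^p(X))}\lesssim\|u_0\|_{\dot H^\gamma}+\|u_1\|_{\dot H^{\gamma-1}}
\end{equation}
holds if and only if $p<p(\alpha)$.
\item[(ii)] With $L^{p,\infty}(X)$ in place of $L^p(X)$, it holds if and only if either $p<p(\alpha)$, or $p=p(\alpha)$ and $q<\infty$.
\item[(iii)] If $(\tilde q,\tilde p)\in\Lambda_{1-\gamma}$ and $p,\tilde p<p(\alpha)$, then
\[
\Big\|\int_{\tau<t}\frac{\sin((t-\tau)\sqrt\LL)}{\sqrt\LL}F(\tau)\,d\tau\Big\|_{L^qL^p}\lesssim\|F\|_{L^{\tilde q'}L^{\tilde p'}}.
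\]
\end{enumerate}
\end{theorem}

Compared with \cite[Theorem 1.2]{JZ3}, this removes NFC, admits $\nu_0=0$, and adds the line $p=p(\alpha)$.

\subsection{Literature review}
Strichartz estimates for the inverse-square potential are due to Burq, Planchon, Stalker and Tahvildar-Zadeh \cite{BPST}. Zhang and Zheng \cite{ZZ} proved parts (i) and (iii) of Theorem~\ref{thm:stri} on every cone when $\A=0$ and $\nu_0>0$. Critical magnetic potentials were treated in the plane in \cite{FZZ}, for the Schr\"odinger equation on $\R^n$ in \cite{JZ2}, and under NFC in \cite{JZ3}. Mizutani \cite{Mi} found a weak-type endpoint for the Schr\"odinger equation on $\R^n$ with the critical Hardy potential.

Pointwise decay on cones of conjugate radius greater than $\pi$ was proved in \cite{JZ1}. Taira \cite{Ta} studied the Schr\"odinger propagator over round spheres of radius $\rho$. He obtained the dispersive estimate for $\rho\ge1$, its localized form for $\rho>1/2$, and lower bounds below these thresholds when $\rho^{-1}\notin2\mathbb N$.

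The closest work is the recent paper \cite{JZ4} of Jia and Zhang. For $\alpha\ge0$ it bounds the loss by half the largest multiplicity of conjugate points at length at most $\pi$. Those at length exactly $\pi$ can be disregarded under an admissibility condition, which roughly asks that the focusing at time $\pi$ be uniform in all directions. That paper also covers asymptotically conic manifolds, and it indicates an extension to magnetic potentials on $\R^n$. Theorem~\ref{thm:decay} needs no admissibility condition, proves necessity for every $Y$, and shows that some hypothesis at length $\pi$ is unavoidable for $(D_0)$ precisely when $n\ge5$.

We use several known ideas. The functional calculus is that of Cheeger and Taylor \cite{CT}. The passage from Schr\"odinger to wave kernels by subordination appears in \cite{MS,JZ1}, and the scales in Lemma~\ref{lem:osc1} are those of \cite{JZ1,JZ3}. That a vanishing amplitude can offset the simple degeneration of a Hessian at time $\pi$ is observed in \cite{JZ4}. Our integration along rays is modeled on Bruna, Nagel and Wainger \cite{BNW}, and the analytic case uses the Bautin ideal as in \cite{FY}. The exponent $1/6$ is that of a fold caustic \cite{Du}. Splitting a propagator before applying $TT^*$ follows Hassell and Zhang \cite{HZ}.

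\subsection{The structure of this paper}
Section~\ref{sec:tools} collects the tools. The main geometric one is Lemma~\ref{lem:convex}: absence of conjugate points before time $\pi$ makes a suitable phase function convex, however degenerate the focusing at time $\pi$ is. Section~\ref{sec:kernel} expresses the kernel through $e^{-is\sqrt P}$ alone, with no Poisson term. Theorem~\ref{thm:decay}(ii) is proved in Section~\ref{sec:decay}, Theorem~\ref{thm:stri} in Section~\ref{sec:stri}, and Theorem~\ref{thm:decay}(i),(iii) in Section~\ref{sec:opt}. The appendix contains the proofs of two auxiliary lemmas.

\section{Some microlocal and harmonic analysis tools}\label{sec:tools}

Below, $N$ denotes an arbitrarily large integer. Constants may depend on $N$ and on the number of derivatives taken.

\subsection{Spectral analysis for $\LL$}
Let $\psi_j$ be an orthonormal basis of $L^2(Y)$ with $P\psi_j=\nu_j^2\psi_j$ and $\nu_j\ge0$. The local Weyl law gives
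\begin{equation}\label{weyl}
\sum_{\nu_j\le R}|\psi_j(x)|^2\lesssim R^{m+1},\qquad R\ge1 .
\end{equation}
By separation of variables \cite{CT}, \cite[\S2.1]{JZ3}, the kernel of $F(\sqrt\LL)$ is
\begin{equation}\label{calc}
(r_1r_2)^{-\frac m2}\sum_j\psi_j(x)\overline{\psi_j(y)}\int_0^\infty F(\lambda)J_{\nu_j}(\lambda r_1)J_{\nu_j}(\lambda r_2)\,\lambda\,d\lambda .
\end{equation}
Equivalently, there is a unitary map $f\mapsto\ff$ from $L^2(X)$ onto $L^2(\lambda\,d\lambda;L^2(Y))$ such that
\begin{equation}\label{hankel}
F(\sqrt\LL)f(r,\cdot)=r^{-\frac m2}\int_0^\infty F(\lambda)\,e^{-\frac{i\pi}2\sqrt P}J_{\sqrt P}(\lambda r)\,\ff(\lambda)\,\lambda\,d\lambda .
\end{equation}

\begin{lemma}\label{lem:bessel}
Fix $z_0>0$, $\nu'\ge0$, and a real $\chi\in C_c^\infty((-1,\pi+1))$ equal to $1$ near $[0,\pi]$. The following bounds are uniform in $\nu\ge0$.
\begin{enumerate}
\item[(i)] If $z\le z_0$ and $\nu\ge\nu'$, then $|(z\partial_z)^lJ_\nu(z)|\lesssim z^{\nu'}\jp\nu^{-N}$.
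\item[(ii)] If $z\ge z_0$, then
\[
e^{-\frac{i\pi\nu}2}J_\nu(z)=\frac1{2\pi}\int\chi(s)e^{-iz\cos s}e^{-is\nu}\,ds+R_\nu(z),\qquad|\partial_z^lR_\nu(z)|\lesssim(z+\nu)^{-N}.
\]
\item[(iii)] If $z\ge z_0$, then $J_\nu(z)=z^{-1/2}\sum_\pm e^{\pm iz}j_\pm(\nu,z)$, where $|(z\partial_z)^lj_\pm|\lesssim\jp\nu^{N_l}$ for some $N_l$.
\item[(iv)] If $R\ge1$, then $\int_R^{2R}J_\nu(z)^2\,dz\lesssim1$.
\end{enumerate}
\end{lemma}

The proof is in the appendix. The lemma implies
\[
r^{-m}\sum_j|\psi_j(x)|^2\int_1^2J_{\nu_j}(\lambda r)^2\,d\lambda\lesssim[r]^{2\alpha}.
\]
For $r\le1$ this follows from (i) and \eqref{weyl}. For $r\ge1$, use (iv) and \eqref{weyl} when $\nu_j\le6r$, and use $|J_\nu(z)|\le(z/2)^\nu/\Gamma(\nu+1)$ otherwise. By scaling and the Cauchy--Schwarz inequality,
\begin{equation}\label{bern}
|F(\sqrt\LL)(r_1,x,r_2,y)|\lesssim\sum_{k\in\Z}2^{kn}[2^kr_1]^\alpha[2^kr_2]^\alpha\sup_{[2^k,2^{k+1}]}|F| .
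\end{equation}

\subsection{Geometric preliminaries}\label{ss:geom}
Let $G_s$ be the unit speed geodesic flow on $T^*Y\setminus0$, and let
\[
\mathscr L=\{(s,\tau,x,\xi,y,-\eta):\ \tau=-|\eta|_h,\ (x,\xi)=G_s(y,\eta)\}.
\]
The rays of this conic Lagrangian with $s>0$ correspond to geodesics of length $s$ from $y$ to $x$.

Fix a geodesic $\Gamma$ of length $s_0>0$ from $y_0$ to $x_0$. Call coordinates $x=(x_1,x')\in\R\times\R^m$ centered at $x_0$ \emph{adapted} if, near $\Gamma$, we have $\xi_1>0$ and $(s,y,\xi)$ are coordinates on $\mathscr L$. In adapted coordinates let $H(s,y,\xi)$ be the restriction of $x\cdot\xi$ to $\mathscr L$. The canonical one-form vanishes on $\mathscr L$, so
\[
H_\xi=x,\qquad H_y=\eta,\qquad H_s=|\xi|_h>0 .
\]
Thus $x\cdot\xi-H$ is a nondegenerate phase function for $\mathscr L$. Write $\xi=\xi_1(1,w)$ with $w\in\R^m$, and put
\[
f(s,x,y,w)=x_1+x'\cdot w-H(s,y,(1,w)),\qquad M(s,y,w)=\partial_w^2f .
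\]
The matrix $H_{\xi\xi}$ is the differential of $\eta\mapsto\exp_y(s\eta/|\eta|)$ in the coordinate $\xi$. Its kernel contains the radial direction, and $-M$ is its restriction, as a quadratic form, to a complement. Hence $M$ is singular exactly when the endpoints of the corresponding geodesic are conjugate along it.

Since $\partial_sf<0$, we can factor
\begin{equation}\label{factor}
f=\mathsf e\cdot\big(\phi(x,y,w)-s\big)
\end{equation}
with $\phi$ and $\mathsf e>0$ smooth. Suppose $s_0=\pi$. If $\phi(x_0,y_0,\cdot)-\pi$ vanishes to infinite order at $w_0$, then so do $H(\pi,y_0,(1,\cdot))$ and $H_\xi(\pi,y_0,(1,\cdot))$. Therefore
\begin{equation}\label{flat}
\phi(x_0,y_0,w)-\pi=O(|w-w_0|^\infty)\ \Longrightarrow\ \text{the geodesic $(\pi,y_0,w_0)$ is flat.}
\end{equation}

\begin{lemma}[Convexity]\label{lem:convex}
There are adapted coordinates in which $\Gamma$ corresponds to $w=0$ and $|dx_1|_h=1$ at $x_0$. They are analytic if $h$ is. If $s_0=\pi$ and $(x_0,y_0)\notin\overline\CC$, then in these coordinates there is $c>0$ such that
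\begin{equation}\label{convex}
M(s,y,w)\ge c(\pi-s)I
\end{equation}
for all $(s,y,w)$ near $(\pi,y_0,0)$ with $s\le\pi$.
\end{lemma}

\begin{proof}
Take Fermi coordinates along $\Gamma$ near $x_0$, and replace $x_1$ by $x_1+\kappa|x'|^2/2$. Let $J$ be the normal Jacobi matrix, so that $J''+RJ=0$, $J(0)=0$ and $J'(0)=I$. A variation $v$ of the initial direction produces the variations $Jv$ of $x'$ and $-Bv$ of $w$, where $B=\kappa J-J'$.

The matrix $B^TJ=\kappa J^TJ-J'^TJ$ is symmetric and annihilates $\ker J$. For large $\kappa$ it is therefore nonnegative at $s_0$, with kernel exactly $\ker J$. If $Bv=0$, it follows that $Jv=J'v=0$, so $v=0$. Thus $B(s_0)$ is invertible and the coordinates are adapted. Along $\Gamma$ we have
\[
M=JB^{-1}=B^{-T}(B^TJ)B^{-1},\qquad \partial_sM=-I+2\kappa M-M(\kappa^2+R)M .
\]
At $(s_0,y_0,0)$ this gives $M\ge0$, and then $CM-\partial_sM\ge I$ for large $C$. By continuity, $CM-\partial_sM\ge I/2$ nearby.

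Now let $s_0=\pi$. Integrating the last inequality gives, for $s\le\pi$,
\begin{equation}\label{mono}
M(s,y,w)\ge e^{-C(\pi-s)}M(\pi,y,w)+c(\pi-s)I .
\end{equation}
Fix $s_1<\pi$ close to $\pi$. By \eqref{mono}, $M(s_1,y_0,0)>0$, so $M(s_1,y,w)>0$ for $(y,w)$ near $(y_0,0)$. Since $(x_0,y_0)\notin\overline\CC$, the matrix $M(s,y,w)$ is invertible for $s_1\le s<\pi$. It therefore stays positive, and $M(\pi,y,w)\ge0$. Inserting this in \eqref{mono} proves \eqref{convex}.
\end{proof}

\subsection{The parametrix}
Let $U(s)=e^{-is\sqrt P}$. Its kernel is a classical elliptic Lagrangian distribution of order $-1/4$ associated with $\mathscr L$; see \cite[Theorem 1.1]{DG} and \cite[\S29.1]{Ho}. The potentials affect only its amplitude. We use the following standard local forms.

\begin{lemma}\label{lem:par}
\begin{enumerate}
\item[(i)] There is $\epsilon_0\in(0,1)$ such that for $|s|\le\epsilon_0$, with $\ell=d_h(x,y)$ and modulo a smooth function,
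\[
U(s;x,y)=\sum_\pm\int_0^\infty e^{i\rho(\pm\ell-s)}\am_\pm\,d\rho,\qquad
|\partial_s^k\partial_\rho^j\am_\pm|\lesssim\rho^{m-j}(1+\rho\ell)^{-\frac m2}.
\]
\item[(ii)] Let $\chi_1\in C_c^\infty((0,\infty))$. For $(x,y)$ near a given $(x_0,y_0)$, the kernel $\chi_1(s)U(s;x,y)$ is a smooth function plus finitely many terms
\begin{equation}\label{UG}
U_\Gamma=\int_{\R^m}\int_0^\infty e^{i\rho(\phi(x,y,w)-s)}\am(s,x,y,w,\rho)\,d\rho\,dw .
\end{equation}
Here $\Gamma$ is a geodesic from $y_0$ to $x_0$ of length $s_0\in\supp\chi_1$, and $\am$ is a classical symbol of order $m$ in $\rho$. Its support in $(s,w)$ lies in a neighborhood of $(s_0,0)$ that may be prescribed in advance for each $\Gamma$.
\item[(iii)] In adapted coordinates, let $\psi$ have small support and equal $1$ near $x_0$. For $(s,y,\xi)$ in a conic neighborhood of the data of $\Gamma$,
\[
\int e^{-ix\cdot\xi}\psi(x)U(s;x,y)\,dx=e^{-iH(s,y,\xi)}\am_0(s,y,\xi),
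\]
where $\am_0$ is a classical elliptic symbol of order zero.
\end{enumerate}
\end{lemma}

\begin{proof}
These are instances of the representation theorems in \cite[\S25.1]{Ho}. With $m+1$ phase variables, the amplitude has order zero. For (i), use the phase $\langle\exp_y^{-1}x,\eta\rangle-s|\eta|_h$ and apply stationary phase on the sphere. For (ii), the geodesics in question form a compact set. Take a finite microlocal partition of unity, use the phases $x\cdot\xi-H=\xi_1f$, and substitute $\rho=\mathsf e\,\xi_1$ from \eqref{factor}. Part (iii) is \cite[Proposition 25.1.3]{Ho} with parameters $(s,y)$. No other part of $\mathscr L$ contributes, because a point of $\mathscr L$ is determined by $(s,x,\xi)$.
\end{proof}

\subsection{Two oscillatory integrals}
For an amplitude $\am(s,\rho)$ put
\[
\mathcal I(z,\ell)=\frac1{2\pi}\int_0^\infty\!\!\int_\R e^{i\rho(\ell-s)-iz\cos s}\,\am(s,\rho)\,ds\,d\rho .
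\]

\begin{lemma}\label{lem:osc1}
Let $z,\ell\in\R$ and $Z\ge\max\{1,|z|\}$. Suppose that $\am$ has compact support in $s$ and that
$|\partial_s^k\partial_\rho^j\am|\lesssim Z^{k/2}\rho^{m-j}(1+\rho|\ell|)^{-m/2}$. Then $|\mathcal I(z,\ell)|\lesssim Z^{m/2}$.

In particular, if $\supp c\subset[-\epsilon_0,\epsilon_0]$ and $|c^{(k)}|\lesssim Z^{k/2}$ for all $k$, then
\begin{equation}\label{short}
\Big|\int e^{-iz\cos s}c(s)U(s;x,y)\,ds\Big|\lesssim Z^{\frac m2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta=(Z^{1/2}+Z|\ell|)^{-1}$, so that $\eta^2+\eta|\ell|\gtrsim Z^{-1}$. Split the integral smoothly at $|s-\ell|\sim\eta$.

Where $|s-\ell|\le2\eta$, each $s$-derivative of $e^{-iz\cos s}\am$ costs at most $C\eta^{-1}$. Integration by parts in $s$ bounds this part by
\[
\int_0^\infty\eta\jp{\eta\rho}^{-N}\rho^m(1+\rho|\ell|)^{-\frac m2}d\rho\lesssim(\eta^2+\eta|\ell|)^{-\frac m2}.
\]
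Where $v=|s-\ell|\ge\eta$, integrate by parts in $\rho$ for $\rho\gtrsim1/v$. The $\rho$-integral is then $O(v^{-1}(v^2+v|\ell|)^{-m/2})$. Since $m\ge1$, integration over $v\ge\eta$ gives the same bound as before. Finally, \eqref{short} follows from Lemma~\ref{lem:par}(i).
\end{proof}

\begin{lemma}\label{lem:osc2}
Let $\am\sim\sum_{j\le m}\am_j(s)\rho^j$ be a classical symbol supported in $|s-\pi|\le1$. For $z\ge1$ and $|\sigma|\le1$,
\[
z^{-\frac m2}\mathcal I(z,\pi-\sigma)=\one_{\sigma>0}\,e^{iz\cos\sigma}\sum_{l=0}^m(z^{1/2}\sigma)^lc_l+O(1).
\]
Each $c_l$ is a polynomial in $z^{-1/2}$. Its coefficients are linear combinations of derivatives of the $\am_j$ at $\pi-\sigma$, with coefficients smooth in $\sigma$. In particular, $c_m=\am_m(\pi-\sigma)(\sin\sigma/\sigma)^m$.
\end{lemma}

\begin{proof}
The difference $\am-\sum_{j=0}^m\am_j\rho^j$ and its $s$-derivative are $O(\jp\rho^{-1})$. Its contribution to $\mathcal I$ is at most
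$C\int_0^\infty\jp\rho^{-1}\min\{1,z/\rho\}\,d\rho\lesssim z^{m/2}$.

For $0\le j\le m$ let $F=\am_je^{-iz\cos s}$. Using cutoffs at scale $z^{-1/2}$, write $F=F_-+F_0+F_+$. Here $F_0$ is supported in $|s-\pi|\le2z^{-1/2}$, and $F_\pm$ is supported in $\pm(s-\pi)\ge z^{-1/2}$. We claim that for $\rho>0$,
\[
|\widehat F_0(\rho)|+|\widehat F_+(\rho)|+|\widehat F_-(-\rho)|\lesssim z^{-1/2}\jp{z^{-1/2}\rho}^{-N}.
\]
For $F_0$ this follows by scaling. In the other two integrals the derivative of the phase has size $\rho+z|s-\pi|$. Each integration by parts gains $|s-\pi|^{-1}(\rho+z|s-\pi|)^{-1}$, and the claim follows.

Let $D=-i\partial_s$ and $\ell=\pi-\sigma$. By the claim and Fourier inversion,
\[
\frac1{2\pi}\int_0^\infty e^{i\rho\ell}\rho^j\widehat F(\rho)\,d\rho=D^jF_-(\ell)+O(z^{j/2})=\one_{\sigma>0}D^jF(\ell)+O(z^{j/2}).
\]
Finally, $e^{iz\cos s}D^jF$ is a sum of terms $z^k(z\sin s)^l$ with $2k+l\le j$ and smooth coefficients. The coefficient of $(z\sin s)^j$ is $\am_j$.
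\end{proof}

\section{The kernel of the propagator}\label{sec:kernel}

Define
\[
S(z;x,y)=z^{-\frac m2}\sum_je^{-\frac{i\pi\nu_j}2}J_{\nu_j}(z)\psi_j(x)\overline{\psi_j(y)} .
\]
By \eqref{calc} and Weber's second exponential integral \cite[\S13.31]{Wa}, for $\tau>0$,
\begin{equation}\label{schr}
e^{-i\tau\LL}(r_1,x,r_2,y)=-i(2\tau)^{-\frac n2}e^{i\frac{r_1^2+r_2^2}{4\tau}}S\Big(\frac{r_1r_2}{2\tau};x,y\Big).
\end{equation}
Lemma~\ref{lem:bessel} and \eqref{weyl} give
\begin{align}
|(z\partial_z)^lS|&\lesssim z^\alpha, && z\lesssim1,\label{Ssmall}\\
S(z;x,y)&=\frac{z^{-\frac m2}}{2\pi}\int\chi(s)e^{-iz\cos s}U(s;x,y)\,ds+O(z^{-N}), && z\ge1.\label{Slarge}
\end{align}

\subsection{The half-wave kernel}
For any $\beta\in C_c^\infty((0,\infty))$, Fourier inversion in $\lambda^2$ gives
\begin{equation}\label{subord}
\beta(\lambda)e^{-it\lambda}=\int k_t(\tau)e^{-i\tau\lambda^2}d\tau,\qquad
k_t(\tau)=\frac1\pi\int e^{i(\tau\rho^2-t\rho)}\beta(\rho)\rho\,d\rho .
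\end{equation}
Let $t\ge1$. If $t/2\tau$ lies outside a fixed neighborhood of $\supp\beta$, then $k_t$ and its derivatives are $O((t+|\tau|)^{-N})$. For $\tau=t/2\lambda$ with $\lambda\sim1$, stationary phase gives
\begin{equation}\label{kt}
k_t(\tau)=c\,\tau^{-1/2}e^{-it^2/4\tau}\big(\lambda\beta(\lambda)+O(t^{-1})\big),\qquad c\ne0,
\end{equation}
where the error bound also holds for $\lambda$-derivatives. In particular, for all real $t$,
\begin{equation}\label{ktint}
\int|k_t(\tau)|\jp\tau^{-\frac n2}d\tau\lesssim\jp t^{-\frac{n-1}2}.
\end{equation}

\begin{proposition}\label{prop:wave}
Let $t,r_1,r_2\ge1$, and put $Z=r_1r_2/t$ and $E=(r_1^2+r_2^2-t^2)/2t$. Then
\[
K(t)=t^{-\frac{n-1}2}W+O(t^{-N}),\qquad W=\int e^{i\lambda E}S(\lambda Z;x,y)\,b_t(\lambda)\,d\lambda .
\]
The functions $b_t$ depend only on $t$, $n$ and $\varphi$, and they are bounded in $C_c^\infty((0,\infty))$. As $t\to\infty$ they converge there to $b_\infty=c\lambda^{(n-1)/2}\varphi$ with $c\ne0$.
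\end{proposition}

\begin{proof}
Use \eqref{subord} with $\beta=\varphi$, and insert a cutoff in $t/2\tau$ that equals $1$ near $\supp\varphi$. The discarded part is a multiplier of size $O(t^{-N}\jp\lambda^{-N})$. Its kernel is $O(t^{-N})$ by \eqref{bern}, since $n+2\alpha>0$. In the remaining part use \eqref{schr} and \eqref{kt}, and substitute $\tau=t/2\lambda$.
\end{proof}

\subsection{Reduction to geodesics of length $\pi$}

\begin{proposition}\label{prop:structure}
Let $(x_0,y_0)\notin\overline\CC$. For $(x,y)$ near $(x_0,y_0)$ and $z\ge1$,
\begin{equation}\label{Il}
S(z;x,y)=\sum_\Gamma\sum_{l=0}^mI_{\Gamma,l}(z)+O(1),\qquad
I_{\Gamma,l}(z)=\int_{\{\sigma>0\}}e^{iz\cos\sigma}(z^{1/2}\sigma)^lc_l\,dw .
\end{equation}
The sum is over finitely many geodesics $\Gamma$ of length $\pi$ from $y_0$ to $x_0$, and $\sigma=\pi-\phi(x,y,w)$. Each $c_l$ is a polynomial in $z^{-1/2}$ whose coefficients are smooth in $(x,y,w)$. They are supported, in $w$, in the interior of a closed ball $\mathbb B$ about $0$ that may be prescribed for each $\Gamma$.
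\end{proposition}

\begin{proof}
Insert Lemma~\ref{lem:par} in \eqref{Slarge}, using the coordinates of Lemma~\ref{lem:convex}. The smooth remainders contribute $O(1)$, and so does the part near $s=0$, by \eqref{short}. Consider a term $U_\Gamma$.

If $s_0>\pi$, the $s$-derivative of the phase is $-\rho+z\sin s\le-c(\rho+z)$. The contribution is $O(z^{-N})$.

If $s_0<\pi$, the endpoints of $\Gamma$ are not conjugate. Hence $w=0$ is a nondegenerate critical point of $\phi(x_0,y_0,\cdot)$. Stationary phase in $w$ gives $U_\Gamma=\int e^{i\rho(\ell(x,y)-s)}\tilde\am\,d\rho$, where $\tilde\am$ has order $m/2$. By Lemma~\ref{lem:osc1} the contribution is $O(1)$.

If $s_0=\pi$, apply Lemma~\ref{lem:osc2} for each $w$.
\end{proof}

\section{The decay estimates}\label{sec:decay}

We prove Theorem~\ref{thm:decay}(ii). Since $K(-t)$ is the adjoint kernel of $K(t)$ and $\Omega$ is symmetric, we may assume that $t\ge0$.

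\subsection{The regions where the geometry plays no role}

\begin{lemma}\label{lem:easy}
For every $Y$, the bound $(D_0)$ holds if $t\le1$, or $\min\{r_1,r_2\}\le1$, or $r_1r_2\lesssim t$.
\end{lemma}

\begin{proof}
For $t\le1$ use \eqref{bern}. Next suppose, by symmetry, that $r_1\le\min\{1,r_2\}$. Integrate by parts in \eqref{calc}, using Lemma~\ref{lem:bessel}(i),(iii) and \eqref{weyl}. This gives
\[
|K|\lesssim(r_1r_2)^\alpha\jp t^{-N}\quad(r_2\le1),\qquad
|K|\lesssim r_1^\alpha r_2^{-\frac{n-1}2}\jp{t-r_2}^{-N}\quad(r_2\ge1),
\]
and both bounds imply $(D_0)$.

Finally let $t,r_1,r_2\ge1$ and $Z\lesssim1$. If $Z\ge1/2$, then $W=O(1)$ by \eqref{Ssmall}. If $Z\le1/2$, then $r_1,r_2\le t/2$, so $|E|\ge t/4$. Integration by parts gives $|W|\lesssim t^{-N}Z^\alpha$, which is bounded because $1/t\le Z\le1$.
\end{proof}

It remains to bound $W$ for large $Z$. By compactness we may work near one pair $(x_0,y_0)\in\Omega$ and use \eqref{Il}.

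\subsection{The phase along rays}
Fix $\Gamma$ in \eqref{Il}, with neighborhoods so small that \eqref{convex} applies, and fix $(x,y)$. Let $\delta=\max_{\mathbb B}\sigma$ be attained at $w_*$, possibly on the boundary of $\mathbb B$. We may assume that $\delta>0$. Use polar coordinates $w=w_*+\varrho\omega$ in $\mathbb B$. On each ray regard $\sigma$ as a function of $\varrho$, and put $v=-\partial_\varrho\sigma$. All constants below are uniform in $x$, $y$ and $\omega$.

\begin{lemma}\label{lem:ray}
On each ray, $\{\sigma>0\}$ is an initial interval. On that interval $v\ge0$, and
\begin{equation}\label{ray}
\sup_{[0,\varrho]}v\lesssim v(\varrho),\qquad \varrho\,v(\varrho)\gtrsim\delta-\sigma(\varrho),\qquad v(\varrho)\gtrsim\varrho\,\delta .
\end{equation}
\end{lemma}

\begin{proof}
For $0\le b\le\delta$, the set $\{\sigma\ge b\}=\{w\in\mathbb B:f(\pi-b,x,y,w)\le0\}$ is convex by \eqref{convex}, and it contains $w_*$. This proves the first two assertions.

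Differentiate $f(\pi-\sigma,x,y,w_*+\varrho\omega)=0$ twice in $\varrho$. We obtain
\[
|f_s|\,v'=\langle M\omega,\omega\rangle+2(f_{sw}\cdot\omega)v+f_{ss}v^2 .
\]
By \eqref{convex}, $v'\ge c\sigma-Cv$, and so $(e^{C\varrho}v)'\ge c\sigma>0$. This gives the first inequality in \eqref{ray}, and the second follows by integration. It also gives $v(\varrho)\gtrsim\int_0^\varrho\sigma\ge\varrho\sigma(\varrho)$. Adding $v\gtrsim\varrho(\delta-\sigma)$, which follows from the second inequality, proves the third.
\end{proof}

\begin{lemma}\label{lem:ibp}
Let $T=z^{1/2}\delta\ge1$. Suppose that on every ray
\begin{equation}\label{derv}
|v^{(j)}(\varrho)|\lesssim T^jv(\varrho)\qquad\text{for }j\le m+1,\quad\varrho\ge1/T,\quad\sigma(\varrho)>0 .
\end{equation}
Then $|I_{\Gamma,l}(z)|\lesssim1$ for $0\le l\le m$.
\end{lemma}

\begin{proof}
Put $u=z^{1/2}\sigma\le T$. The regions $u\le2$ and $\varrho\le2/T$ contribute $O(1)$. We may therefore insert $\zeta(u)\zeta(T\varrho)$, where $\zeta$ is smooth, vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$.

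On a ray, the amplitude $A=\zeta(u)\zeta(T\varrho)u^lc_l\varrho^{m-1}$ now has compact support. The phase $\Phi=z\cos\sigma$ satisfies $\Phi'=zv\sin\sigma$. With $L=T+v/\sigma$, hypothesis \eqref{derv} gives
\[
|A^{(j)}|\lesssim L^ju^m\varrho^{m-1},\qquad|\Phi^{(j+1)}|\lesssim L^j\Phi'\qquad(j\le m+1).
\]
After $m+1$ integrations by parts, the integral along the ray is bounded by
\[
\int_{\{u\ge1,\ \varrho\ge1/T\}}\Big(\frac L{\Phi'}\Big)^{m+1}u^m\varrho^{m-1}d\varrho,
\qquad\text{where}\quad\frac L{\Phi'}\lesssim\frac{\delta}{uv}+\frac1{u^2}.
\]
If $\sigma\ge\delta/2$, the third inequality in \eqref{ray} gives $\delta/(uv)\lesssim(T\varrho)^{-1}$. If $\sigma\le\delta/2$, the second gives $\delta/(uv)\lesssim u^{-1}$. Hence the integrand is $O(T^{-1}\varrho^{-2}+1)$, and its integral is bounded.
\end{proof}

\begin{proposition}\label{prop:I}
If the neighborhoods are small enough, then $|I_{\Gamma,l}(z)|\lesssim_\epsilon z^\epsilon$ for every $\epsilon>0$. If $\Gamma$ is not flat, or if $h$ is analytic, then $|I_{\Gamma,l}(z)|\lesssim1$.
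\end{proposition}

\begin{proof}
The case $T\le1$ is trivial. Suppose that $T\ge z^\epsilon$ and $\varrho\ge1/T$. The derivatives of $v$ are uniformly bounded. Apply Taylor's formula of order $k>m+1$ on $[\varrho-1/T,\varrho]$, together with the equivalence of norms on polynomials of degree less than $k$. By \eqref{ray},
\[
T^{-j}|v^{(j)}(\varrho)|\lesssim_k\sup_{[\varrho-1/T,\varrho]}v+T^{-k}\lesssim v(\varrho)+T^{-k},\qquad j\le m+1 .
\]
Also $v(\varrho)\gtrsim\delta/T=z^{-1/2}$. Taking $k\ge1/(2\epsilon)$ proves \eqref{derv}, so $I_{\Gamma,l}=O_\epsilon(1)$ in this case.

If $T\le z^\epsilon$, we use the direct bound
\begin{equation}\label{trivial}
|I_{\Gamma,l}(z)|\lesssim z^{m\epsilon}\,\big|\{w\in\mathbb B:0<\sigma\le z^{\epsilon-1/2}\}\big| .
\end{equation}
Since $\epsilon$ is arbitrary, the first assertion follows.

Suppose that $\Gamma$ is not flat. By \eqref{flat}, some directional $w$-derivative of $\sigma$, of some order $k\ge1$, is nonzero at $(x_0,y_0,0)$. It is bounded below on small neighborhoods. The one-dimensional sublevel set estimate then gives $|\{|\sigma|\le b\}|\lesssim b^{1/k}$. For small $\epsilon$, the right side of \eqref{trivial} is bounded.

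Suppose that $h$ is analytic. Then $v$ is analytic in $\varrho$ and in the parameters $(x,y,w_*,\omega)$, near $\varrho=0$ and the compact set $\{(x_0,y_0,0)\}\times\Sph^{m-1}$. On small neighborhoods, Lemma~\ref{lem:analytic} and \eqref{ray} give
$\varrho^j|v^{(j)}(\varrho)|\lesssim\sup_{[0,\varrho]}v\lesssim v(\varrho)$.
Thus \eqref{derv} holds for every $T\ge1$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:decay}(ii)}
In cases (b) and (c), Propositions~\ref{prop:structure} and~\ref{prop:I} show that $S$ is bounded for $z\ge1$. Hence $W$ is bounded, and $(D_0)$ follows.

For the other assertions, insert \eqref{Il} in $W$ and integrate by parts in $\lambda$. This gives
\begin{equation}\label{Wbound}
|W|\lesssim1+\sum_\Gamma\int_{\mathbb B\cap\{\sigma>0\}}(1+Z^{1/2}\sigma)^m\jp{E+Z\cos\sigma}^{-N}dw .
\end{equation}
If $E\ge0$, the right side is bounded, because $E+Z\cos\sigma\ge Z/2$. If $E<0$, then $Z\le t$, and Proposition~\ref{prop:I} gives $|W|\lesssim Z^\theta\le t^\theta$. This proves $(D_\theta)$ for every $\theta>0$.

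Finally let $n\le4$, that is, $m\le2$. Put $u=Z^{1/2}\sigma$ and $T=Z^{1/2}\delta$. The regions $u\le1$ and $\varrho\le1/T$ contribute $O(1)$ to \eqref{Wbound}. On the rest of each ray, use the variable $\mu=E+Z\cos\sigma$. By \eqref{ray}, $d\mu/d\varrho\gtrsim uT\varrho$. Therefore
\[
u^m\varrho^{m-1}d\varrho\lesssim u^{m-1}T^{-1}\varrho^{m-2}d\mu\le(T\varrho)^{m-2}d\mu\le d\mu .
\]
Hence $|W|\lesssim1+\int\jp\mu^{-N}d\mu\lesssim1$, which proves case (a). \qed

\begin{remark}
Let $h$ be analytic and $\alpha\ge0$. Then $\|e^{it\LL}\|_{L^1\to L^\infty}\lesssim|t|^{-n/2}$ if and only if the conjugate radius of $Y$ is at least $\pi$. Indeed, by \eqref{schr} this estimate means that $S$ is bounded. We have just proved this when $\CC=\emptyset$. Conversely, boundedness of $S$ implies $(D_0)$, so Theorem~\ref{thm:decay}(i) applies.
\end{remark}

\section{The Strichartz estimates}\label{sec:stri}

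In this section $Y$ is arbitrary. We cut the $s$-integral of Lemma~\ref{lem:bessel}(ii) into short intervals before forming $TT^*$. The group $U(s)$ then appears only for $|s|\le\epsilon_0$, so conjugate points never enter.

\subsection{Dispersive estimates for the pieces}
Let $\chi_1\in C_c^\infty(\R)$ be real and supported in an interval of length $\epsilon_0$. Let $\beta_1\in C_c^\infty((0,\infty))$ be real. Define
\[
V(t)\ff=\one_{r\ge1}\,r^{-\frac m2}\iint e^{-i\lambda(t+r\cos s)}\chi_1(s)\beta_1(\lambda)\,U(s)\ff(\lambda)\,\lambda\,d\lambda\,ds .
\]

\begin{proposition}\label{prop:V}
We have $\|V(t)\ff\|_{L^2(X)}\lesssim\|\ff\|$ and $\|V(t)V(t')^*\|_{L^1\to L^\infty}\lesssim\jp{t-t'}^{-\frac{n-1}2}$.
\end{proposition}

\begin{proof}
For the $L^2$ bound it suffices to treat each eigenvalue $\nu$ uniformly. For $G\in L^2(\lambda\,d\lambda)$ with compact support, put
\[
F(r,\vartheta)=\iint e^{-i\lambda r\cos s}\chi_1(s+\vartheta)e^{-is\nu}G(\lambda)\,\lambda\,d\lambda\,ds .
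\]
Up to the factor $e^{i\nu\vartheta}$, this is the planar Fourier transform of $\chi_1(s)e^{-is\nu}G(\lambda)$, written in polar coordinates. The same is true of $\partial_\vartheta F$, with $\chi_1'$ in place of $\chi_1$. Sobolev's inequality in $\vartheta$ and Plancherel's theorem give $\int|F(r,0)|^2r\,dr\lesssim\|G\|^2$, as required.

The kernel of $V(t)V(t')^*$ vanishes unless $r_1,r_2\ge1$. By symmetry assume that $r_2\le r_1$. The kernel equals
\[
(r_1r_2)^{-\frac m2}\int\Big(\int_{\R^2}e^{-i(t-t')|\xi|-i\xi\cdot\mathbf m_s}b(\xi,s)\,d\xi\Big)U(s;x,y)\,ds .
\]
Here $\mathbf m_s=(r_1-r_2\cos s,-r_2\sin s)$, and $b=\beta_1(\lambda)^2\chi_1(s')\chi_1(s'-s)$ for $\xi=\lambda(\cos s',\sin s')$. Note that $|s|\le\epsilon_0$ and $|\xi|\sim1$ on $\supp b$. By \eqref{subord} and \eqref{ktint}, it suffices to prove
\begin{equation}\label{ctau}
\Big|\int c_\tau(s)U(s;x,y)\,ds\Big|\lesssim(r_1r_2)^{\frac m2}\jp\tau^{-\frac n2},\qquad
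c_\tau(s)=\int_{\R^2}e^{-i\tau|\xi|^2-i\xi\cdot\mathbf m_s}b(\xi,s)\,d\xi .
\end{equation}

\emph{Case 1: $|\tau|\le1$.} Here $|c_\tau^{(k)}|\lesssim r_2^k\le(r_1r_2)^{k/2}$. Apply \eqref{short} with $z=0$ and $Z=r_1r_2$.

\emph{Case 2: $|\tau|\gg r_1r_2$.} Here $|\mathbf m_s|\ll|\tau|$, so the $\xi$-phase is nonstationary. Thus $c_\tau$ and its derivatives are $O(|\tau|^{-N})$. Apply \eqref{short} with $z=0$ and $Z=1$.

\emph{Case 3: $1\le|\tau|\lesssim r_1r_2$.} Completing the square gives
\[
c_\tau(s)=\tau^{-1}e^{i|\mathbf m_s|^2/4\tau}\,\tilde b_\tau(-\mathbf m_s/2\tau,s).
\]
Up to a constant, $\tilde b_\tau$ is obtained from $b$ by a unimodular Fourier multiplier in $\xi$. All its derivatives are therefore bounded uniformly in $\tau$. We have $|\mathbf m_s|^2=r_1^2+r_2^2-2r_1r_2\cos s$. Each $s$-derivative of the last factor costs $1+r_2/|\tau|\lesssim(r_1r_2/|\tau|)^{1/2}$. Now \eqref{short}, with $z=r_1r_2/2\tau$ and $Z\sim|z|$, gives the bound $|\tau|^{-1}(r_1r_2/|\tau|)^{m/2}$. This is \eqref{ctau}.
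\end{proof}

By Keel and Tao \cite[Theorem 1.2]{KT}, these two bounds imply $\|V(t)\ff\|_{L^qL^p}\lesssim\|\ff\|$ whenever $q\ge2$, $2\le p<\infty$ and $2/q\le(n-1)(1/2-1/p)$.

\subsection{The proof of the estimates}
Let $u=e^{-it\sqrt\LL}f$, and write $\ff=\sum\ff_j\psi_j$. First suppose that $\ff$ is supported in $[1/2,2]$. Put
\[
c(t)=\sum_j\jp{\nu_j}^{-N}\big(\jp\cdot^{-2}*|\widehat{\ff_j}|\big)(t).
\]
By Young's inequality and Plancherel's theorem, $\|c\|_{L^q}\lesssim\|f\|_2$ for $2\le q\le\infty$.

Apply Lemma~\ref{lem:bessel} in \eqref{hankel}. For $r\ge1$, the function $u$ is a finite sum of terms $V(t)\ff$ plus the contribution of the $R_{\nu_j}$. Regard $R_{\nu_j}(\lambda r)$ as a Fourier multiplier in $t$ on $\lambda\sim1$. Its bounds, with two derivatives, and \eqref{weyl} show that this contribution is $O(r^{-N}c(t))$. For $r\le1$ the same argument applies to $J_{\nu_j}(\lambda r)$. Thus, for $(q,p)\in\Lambda_\gamma$,
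\begin{equation}\label{inout}
\|\one_{r\ge1}u\|_{L^qL^p}\lesssim\|f\|_2,\qquad |u(t,r,x)|\lesssim r^\alpha c(t)\quad(r\le1).
\end{equation}

For general $f$, take a smooth dyadic partition $1=\sum_k\varphi_k(\lambda)$. Put $f_k=\varphi_k(\sqrt\LL)f$ and $u^k=e^{-it\sqrt\LL}f_k$. If $p<p(\alpha)$, then $r^\alpha\one_{r\le1}\in L^p(X)$. By \eqref{inout} and scaling,
\begin{equation}\label{dyadic}
\|u^k\|_{L^qL^p}\lesssim2^{k\gamma}\|f_k\|_2 .
\end{equation}

For $q<\infty$ we sum by Littlewood--Paley theory in the \emph{time} variable. If $F_k$ has time frequencies of size $2^k$, and $2\le q,p<\infty$, then
\begin{equation}\label{LP}
\Big\|\sum F_k\Big\|_{L^qL^p}\lesssim\Big\|\Big(\sum|F_k|^2\Big)^{1/2}\Big\|_{L^qL^p}\le\Big(\sum\|F_k\|_{L^qL^p}^2\Big)^{1/2}.
\end{equation}
The first inequality is the scalar one when $q=p$. It extends to other $q$ by vector-valued Calder\'on--Zygmund theory \cite{BCP}.

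For $q=\infty$ and $p>2$, apply \eqref{dyadic} at fixed time with exponents $2\le p_0<p<p_1<p(\alpha)$. Real interpolation gives $\dot H^\gamma\subset L^{p,2}\subset L^p$. The case $(q,p)=(\infty,2)$ is unitarity. This proves \eqref{stri} for $p<p(\alpha)$.

Part (iii) of Theorem~\ref{thm:stri} follows by duality and the Christ--Kiselev lemma \cite{CK}, which permits the restriction to $\tau<t$ when $\tilde q'<q$. This inequality could fail only if $q=\tilde q=2$. In that case both $\gamma$ and $1-\gamma$ would be at least $\frac n{n-1}-\frac12>\frac12$, which is impossible.

Now let $p=p(\alpha)<\infty$ and $q<\infty$, so that $\gamma=1+\nu_0-1/q$. For the finitely many $j$ with $\nu_j=\nu_0$, put
\[
d_j(t)=\frac{e^{-i\pi\nu_0/2}}{2^{\nu_0}\Gamma(\nu_0+1)}\int_0^\infty e^{-it\lambda}\lambda^{\nu_0+1}\ff_j(\lambda)\,d\lambda .
\]
Sobolev's inequality on $\R$ gives $\|d_j\|_{L^q}\lesssim\|d_j\|_{\dot H^{1/2-1/q}(\R)}\lesssim\|f\|_{\dot H^\gamma}$. Separating the first term of the power series of $J_{\nu_0}$, write
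\[
u^k=\one_{2^kr\le1}\,r^\alpha\sum_{\nu_j=\nu_0}\psi_j(x)\,\varphi_k(i\partial_t)d_j(t)+\tilde u^k .
\]
After rescaling, $\tilde u^k$ satisfies \eqref{inout} with $\alpha+\epsilon$ in place of $\alpha$, for some $\epsilon>0$. Hence it satisfies \eqref{dyadic}, and \eqref{LP} controls $\sum\tilde u^k$ in $L^qL^p$. The sum over $k$ of the first terms is at most $Cr^\alpha\sum_j\mathcal Md_j(t)$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Since $r^\alpha\in L^{p,\infty}(X)$, the weak-type estimate follows.

\subsection{Optimality of the range}
We use the test functions of \cite{ZZ,JZ3}. Let $\alpha<0$ and $\ff=\ff_0\psi_0$, with $0\ne\ff_0\in C_c^\infty((0,\infty))$. Then
\[
u=r^\alpha\psi_0(x)\big(d_0(t)+o(1)\big)\qquad\text{as }r\to0 .
\]
When $d_0(t)\ne0$, the function $u(t)$ is not in $L^p$ for $p\ge p(\alpha)$, and not in $L^{p,\infty}$ for $p>p(\alpha)$. For $p=p(\alpha)$ we have $\|u(t)\|_{L^{p,\infty}}\gtrsim|d_0(t)|$. A weak-type estimate with $q=\infty$ would thus give $\|d_0\|_{L^\infty}\lesssim\|d_0\|_{\dot H^{1/2}(\R)}$ for functions with positive frequencies, which is false. This completes the proof of Theorem~\ref{thm:stri}. \qed

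\section{Optimality of the decay estimates}\label{sec:opt}

\subsection{The proof of Theorem~\ref{thm:decay}(i)}
Let $(x_0,y_0)\in\Omega$ be conjugate along a geodesic of length $s_0\in(0,\pi)$. Choose $r_1=r_2=t/(2\sin(s_0/2))$ and let $t\to\infty$. Then $Z\sim t$ and $E=Z\cos s_0$. Choose $\chi$ so that $s_0$ is the only solution of $\cos s=\cos s_0$ in its support. By \eqref{Slarge}, with $y=y_0$,
\[
W(x)=Z^{-\frac m2}\int\chi(s)B_t\big(Z(\cos s_0-\cos s)\big)U(s;x,y_0)\,ds+O(Z^{-N}),
\]
where $B_t(v)=\frac1{2\pi}\int e^{i\lambda v}\lambda^{-m/2}b_t(\lambda)\,d\lambda$. These functions converge to $B_\infty$ in the Schwartz space.

Use the coordinates of Lemma~\ref{lem:convex}. Rotate $x'$ so that the $\xi_2$-direction lies in $\ker M(s_0,y_0,0)$, and write $\xi=(\xi_1,\xi_2,\xi'')$. The function $H(s_0,y_0,\cdot)$ and its gradient vanish on the $\xi_1$-axis. Near that axis we therefore have
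\begin{equation}\label{Hsmall}
|H(s_0,y_0,\xi)|\lesssim\xi_1^{-1}|\xi''|^2+\xi_1^{-2}|\xi_2|^3 .
\end{equation}
Fix a small $\epsilon>0$ and a function $\beta_0\in C_c^\infty(\R^m)$ with integral $1$. Put
\[
\mathsf b_Z(\xi)=\varphi\Big(\frac{\xi_1}{Z\sin s_0}\Big)\,\beta_0\Big(\frac{\xi_2}{Z^{2/3-\epsilon}},\frac{\xi''}{Z^{1/2-\epsilon}}\Big).
\]
The $L^1$ norm of $\widehat{\mathsf b_Z}$ does not depend on $Z$. We integrate $W$ against $\psi\,\widehat{\mathsf b_Z}$, with $\psi$ as in Lemma~\ref{lem:par}(iii) and $\supp\psi\times\{y_0\}\subset\Omega$. Values of $s$ outside a small neighborhood of $s_0$ contribute $O(Z^{-N})$. The rest equals
\[
Z^{-\frac m2}\iint B_t\big(Z(\cos s_0-\cos s)\big)\,e^{-iH(s,y_0,\xi)}\am_0(s,y_0,\xi)\,\mathsf b_Z(\xi)\,d\xi\,ds .
\]
Substitute $s=s_0+v/Z$ and $\xi_1=Z\mu$, and rescale $\xi_2$ and $\xi''$. The Jacobian is $Z^{m/2+1/6-m\epsilon}$. By \eqref{Hsmall} and $H_s=|\xi|_h$, we have $H\to v\mu$. The symbol $\am_0$ tends to a nonzero constant. By dominated convergence, the expression is asymptotic to a nonzero multiple of
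\[
Z^{\frac16-m\epsilon}\iint B_\infty(v\sin s_0)e^{-iv\mu}\varphi\Big(\frac\mu{\sin s_0}\Big)dv\,d\mu
=cZ^{\frac16-m\epsilon}\int\lambda^{1/2}\varphi(\lambda)^2d\lambda,
\]
with $c\neq0$. Hence $\sup_{\supp\psi}|W|\gtrsim t^{1/6-m\epsilon}$. By Proposition~\ref{prop:wave}, $(D_\theta)$ fails for every $\theta<1/6$. \qed

\subsection{The proof of Theorem~\ref{thm:decay}(iii)}
Let $m\ge3$. We construct a metric for which two caps of directions, and no other directions, refocus at time $\pi$. The rim of a cap then produces a bright spot on its axis, as in the Poisson--Arago spot of optics.

\smallskip\noindent{\bf Step 1: the metric.}
Let $\vartheta$ be the distance to the north pole of the unit sphere $\Sph^m$. Choose a smooth function $k\ge0$ on $[0,\pi]$ that is symmetric about $\pi/2$ and positive exactly on $(\pi/4,3\pi/4)$. Normalize it by $\int_0^{\pi/2}k(s)\sin s\,ds=1$, and put
\[
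F(\vartheta)=\cos\vartheta+\int_0^\vartheta\sin(\vartheta-s)k(s)\,ds .
\]
Then $F''+F=k$ and $F'(\pi/2)=0$. So $F$ is symmetric about $\pi/2$, positive, and smooth on $\Sph^m$. Define
\[
Y=\Sph^m\times(\R/\pi\Z),\qquad h=g_{\Sph^m}+F(\vartheta)^2dx_1^2 .
\]
The curvature operator of this warped product has eigenvalues $1$,
\[
-\frac{F''}F=1-\frac kF,\qquad\text{and}\qquad
-\frac{F'\cot\vartheta}F=1-\frac1{F\sin\vartheta}\int_0^\vartheta k(s)\cos s\,ds .
\]
All are at most $1$. By Rauch's theorem, $\CC=\emptyset$.

\smallskip\noindent{\bf Step 2: the geodesics.}
Let $x_0=y_0$ be the point $\vartheta=0$, $x_1=0$. The tube $\{\vartheta\le\pi/4\}$ is locally isometric to a tube about a great circle of $\Sph^{m+1}$. Consider a geodesic leaving $y_0$ at angle $\beta\in[0,\pi/2]$ to the axis $\{\vartheta=0\}$.

If $\beta\le\pi/4$, the geodesic stays in the tube and returns to $y_0$ at time $\pi$, at the same angle. These directions form two opposite closed caps.

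If $\beta>\pi/4$, it enters $\{k>0\}$ before time $\pi/2$. It lies in a totally geodesic torus, the product of a great circle through the pole with $\R/\pi\Z$, whose curvature is $1-k/F$. By Sturm's theorem, the normal Jacobi field tangent to this torus and vanishing at $0$ is nonzero at $\pi$. Thus no geodesic from $y_0$ outside the caps is flat.

\smallskip\noindent{\bf Step 3: the contribution of the caps.}
Let $x'$ be normal coordinates on $\Sph^m$ at the pole. On the cap with $\xi_1>0$ we have $\partial x/\partial\eta=0$, so $\partial\xi/\partial\eta$ is invertible. The map $\eta\mapsto\xi$ is also injective there. Hence $(x_1,x')$ are adapted coordinates on a neighborhood of the whole cap, which is the set $|w|=\tan\beta\le1$.

Apply Lemma~\ref{lem:par}(iii) on this neighborhood, with cutoffs invariant under rotations of $x'$ and $\xi'$. Inverting the Fourier transform gives one term of the form \eqref{UG} that agrees microlocally with $U$ near the cap. For $y=y_0$ and $x'=0$, its phase and amplitude are radial in $w$. The leading coefficient of the amplitude is nonzero on the cap. Treat the opposite cap in the same way, with $x_1$ replaced by $-x_1$.

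The rest of $U$ decomposes as in Lemma~\ref{lem:par}, with no term centered at a flat geodesic. By the proof of Proposition~\ref{prop:structure} and by Proposition~\ref{prop:I}, it contributes $O(1)$ to $S$ near $(x_0,y_0)$. By Lemma~\ref{lem:osc2}, $W$ is therefore $O(1)$ plus the sum over the two caps of
\begin{equation}\label{cap}
\sum_{l=0}^m\int_{\{\sigma>0\}}(Z^{1/2}\sigma)^l\int e^{i\lambda(E+Z\cos\sigma)}\lambda^{l/2}\,c_l\,b_t(\lambda)\,d\lambda\,dw,
\end{equation}
where $c_l$ is evaluated at $z=\lambda Z$. The $O(1)$ term is uniform in $t$, in $E$, in large $Z$, and in $x$ near $x_0$.

\smallskip\noindent{\bf Step 4: the limit $t\to\infty$.}
Fix $T\ge1$. Choose $r_1=r_2=\frac12(t^2+tT^2/2)^{1/2}$, so that $Z\sim t$ and $E=-Z+T^2/4$. Take $y=y_0$ and $x=(-TZ^{-1/2},0)$. The $\lambda$-integral in \eqref{cap} is $O(\jp{T^2/4-Z(1-\cos\sigma)}^{-N})$. So the $w$-integrand is bounded by a constant depending only on $T$.

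For $|w|\le1$ in the first cap, $H(\pi,y_0,(1,w))=0$ and $H_s=1/\cos\beta$. Solving $f=0$ gives $Z^{1/2}\sigma\to T\cos\beta$. In the opposite cap the limit is $-T\cos\beta$, so the integrand eventually vanishes.

For almost every $w$ with $|w|>1$, we have $\sigma(x_0,y_0,w)\ne0$. Indeed, a smooth function vanishes to infinite order at each density point of its zero set, and this is excluded by \eqref{flat} and Step 2. For such $w$ the integrand tends to zero.

By dominated convergence, the sum of the terms \eqref{cap} tends to
\[
Q(T)=\sum_{l=0}^m\int_{|w|\le1}(T\cos\beta)^l\,\mathsf B_l\Big(-\frac{T^2}4\cos2\beta\Big)A_l(|w|)\,dw .
\]
Here $\mathsf B_l(v)=\int e^{i\lambda v}\lambda^{l/2}b_\infty(\lambda)\,d\lambda$ is a Schwartz function. The $A_l$ are smooth and independent of $T$, and $A_m(1)\ne0$. We have shown that $\liminf_{t\to\infty}|W|\ge|Q(T)|-C$, with $C$ independent of $T$.

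\smallskip\noindent{\bf Step 5: the limit $T\to\infty$.}
The function $\cos2\beta=(1-|w|^2)/(1+|w|^2)$ is positive for $|w|<1$ and has a simple zero at $|w|=1$. Taking the argument of $\mathsf B_l$ as a variable near the rim, we see that the $l$-th term is $O(T^{l-2})$. Moreover,
\[
Q(T)=T^{m-2}\Big(cA_m(1)\int_{-\infty}^0\mathsf B_m(v)\,dv+o(1)\Big),\qquad c>0 .
\]
The last integral equals $-i\int\lambda^{m/2-1}b_\infty\,d\lambda$, which is nonzero because $\varphi\ge0$. Since $m\ge3$, we get $|Q(T)|\to\infty$. Thus $W$ is unbounded on every neighborhood of $(y_0,y_0)$, and $(D_0)$ fails there. \qed

\appendix
\section{About Bessel functions and analytic families}

\begin{proof}[The proof of Lemma~\ref{lem:bessel}]
Part (i) follows from the power series of $J_\nu$.

For (ii), Schl\"afli's integral \cite[\S6.2]{Wa} can be written as
\[
e^{-\frac{i\pi\nu}2}J_\nu(z)=\frac1{2\pi}\int_\Sigma e^{-i\Psi(s)}ds,\qquad\Psi(s)=z\cos s+\nu s .
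\]
The contour $\Sigma$ runs along straight lines through $-\frac\pi2-i\infty$, $-\frac\pi2$, $\frac{3\pi}2$ and $\frac{3\pi}2-i\infty$. Extend $\chi$ by zero to the vertical rays. Then $R_\nu$ is the same integral with the amplitude $1-\chi$.

On the real part of $\supp(1-\chi)$ we have $\sin s\le-c$. On the rays, with $v=-\operatorname{Im}s$, we have $\sin s=-\cosh v$ and $|e^{-i\Psi}|=e^{-z\sinh v-\nu v}$. In both cases $\Psi'=\nu-z\sin s\gtrsim z+\nu$, and $|\Psi^{(j)}|\lesssim\Psi'$ for $j\ge1$. Integrate by parts repeatedly along $\Sigma$. The corners give no boundary terms, because the integrand is holomorphic near them. Derivatives in $z$ only add powers of $\cos s$. This proves (ii).

Part (iii) follows from (ii) by stationary phase at $s=0$ and $s=\pi$, since the amplitude $\chi(s)e^{-is\nu}$ has $C^k$ norm $O(\jp\nu^k)$.

For (iv), use $\int_0^\infty J_\nu(z)^2\,dz/z=1/(2\nu)$ when $\nu\ge R/2$. When $\nu\le R/2$, use $J_\nu(z)^2\le\frac2\pi(z^2-\nu^2)^{-1/2}$. See \cite[\S\S13.42, 13.74]{Wa}.
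\end{proof}

\begin{lemma}\label{lem:analytic}
Let $v(\varrho,\mathsf p)$ be real analytic near $\{0\}\times\mathcal P$, where $\mathcal P$ is a compact subset of an analytic manifold. For small $\varrho>0$ and $\mathsf p$ near $\mathcal P$,
\[
\varrho^j|\partial_\varrho^jv(\varrho,\mathsf p)|\le C_j\sup_{[0,\varrho]}|v(\cdot,\mathsf p)|,\qquad j\ge0 .
\]
\end{lemma}

\begin{proof}
By compactness it suffices to work near one point $\mathsf p_0\in\mathcal P$. Write $v=\sum_ic_i(\mathsf p)\varrho^i$. The ring of analytic germs at $(0,\mathsf p_0)$ is local and Noetherian. So the ideal $\mathfrak I$ generated by all the $c_i$ is generated by $c_0,\dots,c_k$ for some $k$. We have $v\in\mathfrak I+(\varrho^N)$ for every $N$, and Krull's intersection theorem gives $v\in\mathfrak I$. Hence $|\partial_\varrho^jv|\le C_j\sum_{i\le k}|c_i|$ near $(0,\mathsf p_0)$, for every $j$.

Put $Q=\sum_{i\le k}|c_i|\varrho^i$, so that $Q\ge\varrho^k\sum_{i\le k}|c_i|$. Taylor's formula gives $\varrho^j|\partial_\varrho^jv|\lesssim Q$. Together with the equivalence of norms on polynomials of degree at most $k$, it also gives $\sup_{[0,\varrho]}|v|\ge cQ-C\varrho Q$. The lemma follows for small $\varrho$.
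\end{proof}

\begin{thebibliography}{99}

\bibitem{BCP} A. Benedek, A.-P. Calder\'on and R. Panzone, \emph{Convolution operators on Banach space valued functions}, Proc. Nat. Acad. Sci. USA 48 (1962), 356--365.

\bibitem{BNW} J. Bruna, A. Nagel and S. Wainger, \emph{Convex hypersurfaces and Fourier transforms}, Ann. of Math. 127 (1988), 333--365.

\bibitem{BPST} N. Burq, F. Planchon, J. Stalker and A. S. Tahvildar-Zadeh, \emph{Strichartz estimates for the wave and Schr\"odinger equations with the inverse-square potential}, J. Funct. Anal. 203 (2003), 519--549.

\bibitem{CT} J. Cheeger and M. Taylor, \emph{On the diffraction of waves by conical singularities I, II}, Comm. Pure Appl. Math. 35 (1982), 275--331, 487--529.

\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001), 409--425.

\bibitem{Du} J. J. Duistermaat, \emph{Oscillatory integrals, Lagrange immersions and unfolding of singularities}, Comm. Pure Appl. Math. 27 (1974), 207--281.

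\bibitem{DG} J. J. Duistermaat and V. Guillemin, \emph{The spectrum of positive elliptic operators and periodic bicharacteristics}, Invent. Math. 29 (1975), 39--79.

\bibitem{FZZ} L. Fanelli, J. Zhang and J. Zheng, \emph{Dispersive estimates for 2D-wave equations with critical potentials}, Adv. Math. 400 (2022), 108333.

\bibitem{FY} J.-P. Fran\c{c}oise and Y. Yomdin, \emph{Bernstein inequalities and applications to analytic geometry and differential equations}, J. Funct. Anal. 146 (1997), 185--205.

\bibitem{HZ} A. Hassell and J. Zhang, \emph{Global-in-time Strichartz estimates on nontrapping, asymptotically conic manifolds}, Anal. PDE 9 (2016), 151--192.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators IV}, Springer, 1985.

\bibitem{JZ1} Q. Jia and J. Zhang, \emph{Pointwise dispersive estimates for Schr\"odinger and wave equations in a conical singular space}, arXiv:2411.16029.

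\bibitem{JZ2} Q. Jia and J. Zhang, \emph{Strichartz estimates for the Schr\"odinger equation in high dimensional critical electromagnetic fields}, arXiv:2412.02296.

\bibitem{JZ3} Q. Jia and J. Zhang, \emph{Decay and Strichartz estimates for critical electromagnetic wave equations on conic manifolds}, arXiv:2506.09635.

\bibitem{JZ4} Q. Jia and J. Zhang, \emph{The effect of geometric focusing on dispersive estimates for the Schr\"odinger and wave equations}, arXiv:2606.09280.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

\bibitem{Mi} H. Mizutani, \emph{Remarks on endpoint Strichartz estimates for Schr\"odinger equations with the critical inverse-square potential}, J. Differential Equations 263 (2017), 3832--3853.

\bibitem{MS} D. M\"uller and A. Seeger, \emph{Sharp $L^p$ bounds for the wave equation on groups of Heisenberg type}, Anal. PDE 8 (2015), 1051--1100.

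\bibitem{Ta} K. Taira, \emph{Dispersive estimates and optimality for Schr\"odinger equations on product cones}, arXiv:2503.21527.

\bibitem{Wa} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge Univ. Press, 1944.

\bibitem{ZZ} J. Zhang and J. Zheng, \emph{Strichartz estimates and wave equation in a conic singular space}, Math. Ann. 376 (2020), 525--581.

\end{thebibliography}

\end{document}
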